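\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ad}{ad}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Ci}{\mathbb S}
\newcommand{\PP}{\mathsf P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bV}{\mathbf V}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The optimal regularity exponent]{Floquet Hamiltonians with degenerate levels:\\ the optimal regularity exponent\\ for pure point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be bounded below, with discrete spectrum $\{h_m\}$ and multiplicities $M_m$ such that $\sum_{m\ne n}M_mM_n|h_m-h_n|^{-\sigma}<\infty$. Duclos, Lev, \v S\v tov\'\i\v cek and Vittot proved that $-i\partial_t+H+V(\omega t)$ has pure point spectrum for most $\omega$ if $V$ is small in a Schur--Holmgren norm that gives the $k$th Fourier mode the weight $|k|^r$, with $r>\sigma+\frac12$. We show that it is enough for this norm to be finite for some $r\ge0$ with $r>\frac\sigma2-1$, and that the conclusion then holds for almost every $\omega>0$. For $\sigma<2$ no weight is needed. The exponent is optimal: when $0\le r<\frac\sigma2-1$, an arbitrarily small perturbation can destroy all eigenvalues at almost every frequency.
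\end{abstract}
\maketitle

\section{Introduction}

A periodically driven quantum system is stable, in the sense that all its trajectories are precompact, exactly when its monodromy operator has pure point spectrum \cite{EV}. The Floquet Hamiltonian has pure point spectrum in the same cases \cite{How79,Yaj}. This paper is about the amount of regularity in time that the driving must have for this to happen.

The KAM method was brought to the problem by Bellissard \cite{Bel} for analytic perturbations. It was carried to finite smoothness by Combescure \cite{Com87} and by Duclos and \v S\v tov\'\i\v cek \cite{DS}. Our starting point is the theorem of Duclos, Lev, \v S\v tov\'\i\v cek and Vittot \cite{DLSV}, which admits unbounded multiplicities. It describes the gaps by an exponent $\sigma$ and the regularity by an exponent $r$. It requires $r>\sigma+\frac12$ and a small perturbation, and it discards a set of frequencies whose measure is bounded in proportion to the size of the perturbation. Its authors point out that the minimal regularity is unknown, and in \cite{DLSV2} they survey the successive reductions of $r$. We know of no later reduction in this setting.

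Subsequent reducibility theorems, such as \cite{BG,Bam,FG}, reach unbounded and quasi-periodic perturbations, which are again small and much smoother. Adiabatic methods \cite{How89,Nen,Joye} need no smallness, but exclude only the absolutely continuous spectrum. For kicked systems there are localisation theorems \cite{Bou,SW26} as well as examples with continuous spectrum \cite{Com90,Bourget}.

We find the critical value of $r$ for the class of operators and the norm used in \cite{DLSV}. It is $\frac\sigma2-1$. Above it neither smallness nor the loss of a positive measure of frequencies is necessary. The proof does not diagonalise the operator, and does not try to avoid all resonances. It follows the spectral measure of one vector at finer and finer resolution, and compares it at each resolution with the spectral measure of a low-energy system. When $1/\omega$ varies, the high levels sweep across that system, so they seldom resonate with it.

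Several ingredients are borrowed. The preliminary conjugation is a form of Howland's adiabatic regularisation \cite{How89}. The averaging over the frequency is a version of spectral averaging \cite{SiWo,CH}. Removing resonances scale by scale is the strategy of multiscale analysis \cite{FMSS,Bou}. The counterexample rests on the divergence mechanism familiar from rank-one perturbations \cite{SiWo,Com90}.

The results are stated in Section \ref{s:main}. Sections \ref{s:nf}--\ref{s:av} contain the estimates on the propagator, and Sections \ref{s:cuts} and \ref{s:omega} the inductive construction. The theorems are proved in Sections \ref{s:proof} and \ref{s:ex}. Section \ref{s:rem} discusses the exponent and the questions that remain.

\section{Main theorem}\label{s:main}

Let $H=\sum_m h_mQ_m$ be a self-adjoint operator in a separable Hilbert space $\HH$, with $h_1<h_2<\dots\to\infty$. We call the $h_m$ \emph{levels}, and write
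\[
\HH_m=\Ran Q_m,\quad M_m=\dim\HH_m<\infty,\quad \Delta_{mn}=h_m-h_n,\quad \Delta_0=\inf_{m\neq n}|\Delta_{mn}|.
\]
Let $V$ be a bounded measurable $2\pi$-periodic function whose values are Hermitian operators in $\HH$. For $r\ge0$ put
\[
V_{kmn}=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}Q_mV(\theta)Q_n\,d\theta,\qquad
\epsilon_V(r)=\sup_m\sum_{k,n}\|V_{kmn}\|\max\{|k|^r,1\}.
\]
This is the norm of \cite{DLSV}. The Floquet Hamiltonian is $\bK+\bV=-i\partial_t+H+V(\omega t)$, acting in $L^2([0,2\pi/\omega],\HH)$ with periodic boundary conditions.

\begin{thm}\label{t:main}
Assume that $\Delta_0>0$ and that, for some $J,\sigma>0$,
\begin{equation}\label{gap}
\sum_{\Delta_{mn}>J/2}\frac{M_mM_n}{\Delta_{mn}^{\sigma}}<\infty .
\end{equation}
Let $r\ge0$ and $r>\frac\sigma2-1$. If $\epsilon_V(r)<\infty$, then $\bK+\bV$ has pure point spectrum for almost every $\omega>0$.
\end{thm}

In \cite{DLSV} the numerator in \eqref{gap} is the larger number $\mu_{mn}=(\min\{M_m,M_n\})^{1/2}M_mM_n$. The exponent cannot be lowered even under that stronger hypothesis, and even for small $V$.

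\begin{thm}\label{t:sharp}
For every $\sigma>2$ there is an operator $H\ge0$, with $\Delta_0>0$ and $\sum_{m>n}\mu_{mn}\Delta_{mn}^{-\sigma}<\infty$, that has the following property. Whenever $0\le r<\frac\sigma2-1$, there exist perturbations $V$ with arbitrarily small $\epsilon_V(r)$ such that $\bK+\bV$ has no eigenvalue for almost every $\omega>0$.
\end{thm}

We shall deduce Theorem \ref{t:main} from the next statement, which gives better exponents in concrete models.

\begin{thm}\label{t:gen}
Assume that $h_1\ge1$, and that there are $C,\tau>0$ and $0<\beta<1$ with the following properties.
\begin{itemize}
\item[(G1)] If an interval of length $Y$ contains $L\ge2$ levels, each of multiplicity at least $M$, then $L^3M^2\le CY^\tau$.
\item[(G2)] $M_n\sum_{m:\,2h_n\le h_m\le E}M_m\le CE^\tau$ for all $n$ and all $E\ge1$.
\item[(G3)] There are at most $CE^\beta$ levels in $[1,E]$.
\end{itemize}
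If $r\ge0$, $2r+2>\tau$ and $\epsilon_V(r)<\infty$, then $\bK+\bV$ has pure point spectrum for almost every $\omega>0$.
\end{thm}

\begin{rems*}
1) For $\sigma<2$ one may take $r=0$ in Theorem \ref{t:main}. The hypothesis then imposes no modulus of continuity on $V$.

2) We assume throughout that $H$ is bounded below. This is not among the stated hypotheses of \cite{DLSV}. It holds in all the examples there, and in the formulation given in \cite{DLSV2}.
\end{rems*}

Let us see what Theorem \ref{t:gen} gives for the models of \cite{DLSV}. For simple levels $h_m=m^{1+\alpha}$, $0<\alpha\le1$, one can take $\tau=3/(1+\alpha)$. The condition $r>\frac1\alpha+\frac12$ of \cite{DLSV} is thus replaced by
\[
r\ge0,\qquad r>\frac{1-2\alpha}{2(1+\alpha)} .
\]
In particular, consider $-\partial_x^2+z(\omega t)x^2$ on $[0,1]$ with Dirichlet conditions. It suffices that $z$ have an absolutely convergent Fourier series, whereas \cite{DLSV} takes $z$ small and of class $C^3$.

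For the Laplacian on the sphere $S^N$, the levels grow like $m^2$, the gaps like $m$, and the multiplicities like $m^{N-1}$. One can take $\tau=\frac32$ for $N=1$, $\tau=\frac52$ for $N=2$, and $\tau=2N-2$ for $N\geq3$. The respective conditions are $r=0$, $r>\frac14$ and $r>N-2$. The earlier ones were $r>\frac52N-1$ in \cite{DLSV} and $r>2N-\frac12$ in \cite{DLSV2}.

\section{Removal of the slow Fourier modes}\label{s:nf}

Put $\lambda=1/\omega$ and $\theta=\omega t$. Then $\lambda(\bK+\bV)$ becomes $K^0+\lambda V(\theta)$, where $K^0=-i\partial_\theta+\lambda H$. Until the end of the proof of Theorem \ref{t:gen} we assume its hypotheses, fix $\lambda_0>0$, and write
\[
I=\left[\tfrac78\lambda_0,\tfrac98\lambda_0\right],\qquad \mathbb D=\{\lambda\in\mathbb C:|\lambda-\lambda_0|<\lambda_0/2\}.
\]
Positive constants $C,c$ may depend on $H,V,r,\lambda_0$. Scalar products are linear in the second argument, and $\langle x\rangle=(1+x^2)^{1/2}$.

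Let $\mathfrak A$ be the Banach algebra of functions $X(\theta)=\sum_{k,m,n} e^{ik\theta}X_{kmn}$, with $X_{kmn}:\HH_n\to\HH_m$, normed by
\[
\|X\|_{\mathfrak A}=\max\Big\{\sup_m\sum_{k,n}\|X_{kmn}\|(1+|k|)^r,\ \sup_n\sum_{k,m}\|X_{kmn}\|(1+|k|)^r\Big\}.
\]
Its elements are strongly continuous, and $\|X(\theta)\|\le\|X\|_{\mathfrak A}$ by the Schur test. Since $V$ is Hermitian, it belongs to $\mathfrak A$.

\begin{lem}\label{l:nf}
There is a bounded holomorphic function $\mathbb D\ni\lambda\mapsto W_\lambda=\sum_{p\geq0}(\lambda-\lambda_0)^pW^{(p)}\in\mathfrak A$ such that
\begin{equation}\label{Wp}
\sup_n\sum_{k,m}\|W^{(p)}_{kmn}\|(1+|\Delta_{mn}|)^r\le C(2/\lambda_0)^p .
\end{equation}
For real $\lambda$, $W_\lambda$ is Hermitian and $K^0+\lambda V$ is unitarily equivalent to $K^0+W_\lambda$.
\end{lem}

\begin{proof}
Let $\Lambda\ge4/\lambda_0$. Denote by $\mathcal RX$ the element obtained from $X$ by keeping only the entries with $|\Delta_{mn}|<\Lambda(1+|k|)$. For the other entries $|k+\lambda\Delta_{mn}|\ge\lambda_0\Lambda/4$ on $\mathbb D$. Define $Y=Y(X)$ by
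\[
Y_{kmn}=(X-\mathcal RX)_{kmn}/(k+\lambda\Delta_{mn}),
\]
with $Y_{kmn}=0$ for the entries kept by $\mathcal R$. Then $\|Y\|_{\mathfrak A}\le C\|X\|_{\mathfrak A}/\Lambda$. Hence, for large $\Lambda$, the map
\[
X\mapsto\lambda e^{\ad Y}V-\Big(\frac{e^{\ad Y}-1}{\ad Y}-1\Big)(X-\mathcal RX)
\]
is a contraction of the ball of radius $2\lambda_0\|V\|_{\mathfrak A}+1$, uniformly in $\lambda\in\mathbb D$. Its fixed point $X$ is holomorphic in $\lambda$. For real $\lambda$, $X$ is Hermitian and $Y$ is anti-Hermitian.

The relation $[K^0,Y]=X-\mathcal RX$ holds entry by entry, and the right side is bounded. So $e^{\pm Y}$ preserves the domain of $K^0$, and
\[
e^YK^0e^{-Y}=K^0-\frac{e^{\ad Y}-1}{\ad Y}(X-\mathcal RX);
\]
see \cite[Sections 4 and 6]{DLSV}. The fixed point equation now says that $e^Y(K^0+\lambda V)e^{-Y}=K^0+\mathcal RX$. Take $W_\lambda=\mathcal RX$. Cauchy's estimates and the definition of $\mathcal R$ give \eqref{Wp}.
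\end{proof}

Let $U_\lambda(\theta,\theta')$ be the propagator of $i\partial_\theta\psi=(\lambda H+W_\lambda(\theta))\psi$, and let $U_\lambda=U_\lambda(2\pi,0)$. By \cite{How79,Yaj}, $\exp(-2\pi i(K^0+W_\lambda))$ is unitarily equivalent to $1\otimes U_\lambda$. It is therefore enough to study $U_\lambda$.

\section{Expansion of the propagator}

The next lemma separates the dependence on $\lambda$, which is carried by scalars, from the operators, which are fixed.

\begin{lem}\label{l:exp}
There is a countable family of operators $W_\pi:\HH_n\to\HH_m$ and integers $k_\pi$ with the following properties; we write $\pi:n\to m$. First,
\begin{equation}\label{Wpi}
\sup_n\sum_m\sum_{\pi:n\to m}\|W_\pi\|(1+|\Delta_{mn}|)^r<\infty .
\end{equation}
Second, let $\lambda\in I$, let $E$ be any real function, and let $\theta,\theta'\in[0,2\pi]$. Then the propagator of $E(H)+W_\lambda$ from $\theta'$ to $\theta$ has the form $\sum_\pi c_\pi W_\pi$, where the scalars $c_\pi$ satisfy
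\[
|c_\pi|\le\langle k_\pi+E(h_m)-E(h_n)\rangle^{-1}.
\]
\end{lem}

\begin{proof}
Write the Dyson series around $E(H)$, expand $W_\lambda$ in powers of $\lambda-\lambda_0$, and split each $W^{(p)}$ into its entries. The terms of order zero are multiples of the $Q_n$, with coefficients of modulus one. A term of order $l\geq1$ is labelled by a path $\pi$, which consists of indices $n=m_0,m_1,\dots,m_l=m$ and pairs $(p_i,k_i)$. Such a term has three factors:
\begin{itemize}
\item the product of the operators $(\lambda_0/4)^{p_i}W^{(p_i)}_{k_im_im_{i-1}}$;
\item a scalar of modulus at most one;
\item the integral of $\exp(i\sum\phi_i\theta_i)$ over a simplex, where $\phi_i=k_i+E(h_{m_i})-E(h_{m_{i-1}})$.
\end{itemize}
Put $k_\pi=\sum k_i$ and $\phi=\sum\phi_i=k_\pi+E(h_m)-E(h_n)$. The modulus of the integral is at most $(2\pi)^l/l!$. Integrating first in a variable for which $|\phi_i|\ge|\phi|/l$, we see that it is also at most $2l(2\pi)^{l-1}/(|\phi|(l-1)!)$. So it is at most $C^l/(l!\langle\phi\rangle)$.

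Let $W_\pi$ be $C^l/l!$ times the operator product. Then \eqref{Wpi} follows from \eqref{Wp}, because the weight $(1+|\Delta|)^r$ is submultiplicative.
\end{proof}

A \emph{cut} is a large real number $\xi$ at distance at least $1$ from all the levels below it. Given a cut, let $P$ be the spectral projection of $H$ on $[1,\xi]$ and let $P^\perp=1-P$. For $h_n\le\xi$ put $y_n=\xi-h_n$. If $h_m>\xi$, then $\Delta_{mn}\ge y_n$. Hence \eqref{Wpi} gives
\begin{equation}\label{row}
\sum_{h_m>\xi}\ \sum_{\pi:n\to m}\|W_\pi\|\log(2+\Delta_{mn})\Big(\frac1{\Delta_{mn}}+\frac1{(\xi\Delta_{mn})^{1/2}}\Big)\le Cy_n^{-1-r}\log\xi .
\end{equation}
Define
\[
\kappa_n(\lambda)=\sum_{h_m>\xi}\ \sum_{\pi:n\to m}\frac{(h_m/\xi)^{1/2}\|W_\pi\|}{\langle k_\pi+\lambda\Delta_{mn}\rangle}.
\]
We have $h_m\le\xi+\Delta_{mn}$ and $\int_I\langle k+\lambda\Delta\rangle^{-1}d\lambda\le C\Delta^{-1}\log(2+\Delta)$. Therefore
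\begin{equation}\label{kappa}
\int_I\kappa_n(\lambda)\,d\lambda\le Cy_n^{-1-r}\log\xi .
\end{equation}

We shall need a system in which the levels above the cut move no faster than the cut itself. For $\lambda_*\in I$, let $\tilde U_\lambda(\theta,\theta')$ be the propagator of
\begin{equation}\label{frozen}
\lambda\min\{H,\xi\}+\lambda_*(H-\xi)_++W_\lambda(\theta),
\end{equation}
and let $\tilde U_\lambda=\tilde U_\lambda(2\pi,0)$.

\begin{lem}\label{l:freeze}
Let $\lambda\in I$ and $|\lambda-\lambda_*|\le1/\xi$, and suppose that all $\kappa_n(\lambda)$ and $\kappa_n(\lambda_*)$ are finite. Then for $u,v\in\Ran P$,
\[
|\langle v,(U_\lambda-\tilde U_\lambda)u\rangle|\le C\Big(\sum_n\kappa_n(\lambda)\|Q_nv\|\Big)\Big(\sum_n\kappa_n(\lambda_*)\|Q_nu\|\Big).
\]
\end{lem}

\begin{proof}
Lemma \ref{l:exp} gives $\|(H-\xi)_+^{1/2}U_\lambda(\theta,2\pi)Q_n\|\le\xi^{1/2}\kappa_n(\lambda)$. For \eqref{frozen} and $h_n\le\xi<h_m$, the difference $E(h_m)-E(h_n)$ is within $1$ of $\lambda_*\Delta_{mn}$. Thus also $\|(H-\xi)_+^{1/2}\tilde U_\lambda(\theta,0)Q_n\|\le C\xi^{1/2}\kappa_n(\lambda_*)$. It remains to use Duhamel's formula,
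\begin{multline*}
\langle v,(U_\lambda-\tilde U_\lambda)u\rangle\\=-i(\lambda-\lambda_*)\int_0^{2\pi}\big\langle(H-\xi)_+^{1/2}U_\lambda(\theta,2\pi)v,\,(H-\xi)_+^{1/2}\tilde U_\lambda(\theta,0)u\big\rangle\,d\theta .
\end{multline*}
To justify it, insert the projection on $H\le E$ between the two propagators and differentiate in $\theta$. The commutator of this projection with $W_\lambda(\theta)$ tends strongly to zero as $E\to\infty$.
\end{proof}

\section{Averaging over the frequency}\label{s:av}

Let $\Ci$ be the unit circle, with normalised arc length $dw$. By the dilation theorem \cite{SzNF}, every contraction $B$ has a positive operator-valued measure $E_B$ on $\Ci$ such that $B^l=\int\zeta^l\,dE_B(\zeta)$ for $l\ge0$. Put $\nu_{B,f}=\langle f,E_B(\cdot)f\rangle$.

For $0<\delta\le\frac12$, let $\Pi_\delta\nu(w)$ be the Poisson integral of a measure $\nu$ at the point $(1-\delta)w$. With $z=(1-\delta)\bar w$ and $G=(1-zB)^{-1}$ we have
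\begin{equation}\label{poisson}
\Pi_\delta\nu_{B,f}(w)=\operatorname{Re}\langle f,(1+zB)Gf\rangle=\|Gf\|^2-|z|^2\|BGf\|^2 .
\end{equation}
This is at least $\delta\|Gf\|^2$, and it is at most $2\delta\|Gf\|^2$ if $B$ is unitary. Next define
\[
F=F_{B,\delta}(w)=\int\frac{dE_B(\zeta)}{|w-\zeta|+\delta},\qquad 0\le F\le\delta^{-1}.
\]
If $0\le\varrho\le1-\delta$, then $|w-\zeta|+\delta\le3|1-\varrho\bar w\zeta|$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{form}
|\langle g,(1-\varrho\bar wB)^{-1}f\rangle|\le3\,\|F^{1/2}g\|\,\|F^{1/2}f\|\qquad(0\le\varrho\le1-\delta).
\end{equation}

\begin{prop}\label{p:av}
There is $b_0\ge2$ with the following property. Let $\xi$ and $\xi'\ge b_0\xi$ be sufficiently large cuts, and let $P'$ be the projection associated with $\xi'$. Let $R$ be a self-adjoint contraction and $g$ a vector with $\|g\|\le1$, both independent of $\lambda$. Put
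\[
B(\lambda)=P'^\perp U_\lambda P'^\perp,\qquad A(\lambda)=R\tilde U_\lambda R,
\]
where $\tilde U_\lambda$ is defined with the cut $\xi$ and a fixed $\lambda_*$. Then for every interval $\JJ\subset I$ of length at most $1/\xi'$, every $f\in\Ran P'^\perp$ and every Borel function $\varphi\ge0$,
\[
\int_\JJ d\lambda\iint\varphi(\zeta\bar\zeta')\,d\nu_{B(\lambda),f}(\zeta)\,d\nu_{A(\lambda),g}(\zeta')\le\frac C{\xi'}\|\varphi\|_{L^1}\|f\|^2 .
\]
\end{prop}

\begin{proof}
We allow $\lambda$ to be complex, with $\operatorname{Im}\lambda=-t$, $0\le t\le1/\xi'$, and $\operatorname{Re}\lambda$ within $1/\xi'$ of $I$. Since $H\ge0$, the Dyson series shows that $U_\lambda$ is holomorphic for $t>0$ and strongly continuous up to $t=0$. We claim that
\begin{equation}\label{damp}
\|U_\lambda P'^\perp\|\le1-c_0t\xi',
\end{equation}
where $c_0>0$ is independent of $\xi'$.

Let $\psi(\theta)=U_\lambda(\theta,0)\psi(0)$, with $\psi(0)$ a unit vector in $\Ran P'^\perp$. The anti-Hermitian part of $W_\lambda$ is $O(t)$. So $\|\psi\|$ can grow by at most a factor $e^{Ct}$ during the period, and
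\[
\|\psi(2\pi)\|^2+2t\int_0^{2\pi}\|H^{1/2}\psi\|^2d\theta\le1+Ct .
\]
If $\|\psi(2\pi)\|^2\le\frac12$, the claim holds for this vector. Otherwise $\|\psi(\theta)\|^2\ge\frac13$ for all $\theta$. Duhamel's formula gives $\|P'\psi(\theta)\|\le C\theta$. Hence $\|P'^\perp\psi\|^2\ge\frac14$ on a fixed interval $[0,\theta_0]$, and $\|\psi(2\pi)\|^2\le1+Ct-\theta_0t\xi'/2$. This proves \eqref{damp}.

The part of \eqref{frozen} that depends on $\lambda$ is bounded, and its derivative has norm at most $\xi+C$. So $\tilde U_\lambda^{-1}$ is holomorphic, with norm at most $e^{7t\xi}$. Consider
\[
Z(\lambda)=B(\lambda)\otimes R\tilde U_\lambda^{-1}R .
\]
If $b_0$ is large, then $\|Z(\lambda)\|\le1-c_0t\xi'/2$. For real $\lambda$ we have $Z=B\otimes A^*$. Comparing Fourier coefficients, we see that $\nu_{Z,f\otimes g}$ is the image of $\nu_{B,f}\times\nu_{A,g}$ under $(\zeta,\zeta')\mapsto\zeta\bar\zeta'$.

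Fix $\delta$ and $w$. By \eqref{poisson}, the function $\lambda\mapsto\Pi_\delta\nu_{Z(\lambda),f\otimes g}(w)$ is non-negative and harmonic in the lower half-disc of radius $1/\xi'$ centred at the midpoint of $\JJ$. It is continuous up to the boundary. At depth $1/(2\xi')$ below the centre it is at most $C\|f\|^2$. The harmonic measure of that point has density at least $c\xi'$ on $\JJ$. Therefore
\[
\int_\JJ\Pi_\delta\nu_{Z(\lambda),f\otimes g}(w)\,d\lambda\le C\|f\|^2/\xi' .
\]
Letting $\delta\to0$, we find that the measure $\int_\JJ\nu_{Z(\lambda),f\otimes g}\,d\lambda$ has a density bounded by $C\|f\|^2/\xi'$.
\end{proof}

\section{Choice of the cuts and of the weights}\label{s:cuts}

Put $s=2+2r$, fix $\tau'$ with $\tau<\tau'<s$, and let
\[
\gamma=\tfrac12(1-\beta),\qquad\ve=\tfrac15\min\{\gamma(s-\tau'),\ \tau'-\tau\}.
\]
Condition (G2) with $n=1$ gives $\sum_{h_m\le E}M_m\le CE^\tau$.

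\begin{lem}\label{l:cut}
For every large $a$ there is $\xi\in[a,2a]$ such that every level with $0\le\xi-h_n<a/10$ satisfies
\[
\xi-h_n\ge a^\gamma\qquad\text{and}\qquad M_n^2\le(\xi-h_n)^{\tau'} .
\]
\end{lem}

\begin{proof}
Only the levels in $[a/2,2a]$ matter. Choose one of maximal multiplicity among them, and remove from $[a,2a]$ the interval $[h_n,h_n+a/10]$ attached to it. For each of the others remove $[h_n,h_n+a^\gamma+M_n^{2/\tau'}]$. We must show that something is left.

By (G3) the terms $a^\gamma$ contribute $o(a)$ to the removed length. Suppose that $L\geq1$ of the other levels have multiplicity in $[M,2M)$. Together with the chosen level they form $L+1$ levels of multiplicity at least $M$. By (G1), any two of these are at least $cM^{2/\tau}$ apart. So $L\le CaM^{-2/\tau}$, and also $L\le Ca^\beta$. Taking a geometric mean with $\vartheta=\tau/\tau'<1$, we obtain
\[
LM^{2/\tau'}\le Ca^{\vartheta+\beta(1-\vartheta)} .
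\]
There are $O(\log a)$ dyadic values of $M$. The total removed length is therefore $a/10+o(a)$.
\end{proof}

Let $a_j=(2b_0)^ja_0$ for $j\ge0$. The number $a_0$ is large, and no constant $C$ will depend on it or on $j$. Choose a cut $\xi_j\in[a_j,2a_j]$ by Lemma \ref{l:cut}, and let $P_j$ be its projection. Then $\xi_{j+1}\ge b_0\xi_j$. The \emph{resolution} at step $j$ is
\[
\delta_j=q_ja_j^{-\tau'},\qquad q_j=\max\Big\{\tfrac12a_0^{\tau'},\ \max_{h_n\le\xi_j}M_n\Big\}.
\]
It need not decrease with $j$, but
\begin{equation}\label{delta}
\delta_0=\tfrac12,\qquad a_j^{-\tau'}\le\delta_j\le\tfrac12,\qquad\delta_{j-1}\le C\delta_j .
\end{equation}

The \emph{shells} are the sets $\Sh_{-1}=\{n:h_n\le\xi_0\}$ and $\Sh_i=\{n:\xi_i<h_n\le\xi_{i+1}\}$, $i\ge0$. We divide $\Sh_i$ into \emph{groups} according to the integer parts of $\log_2M_n$ and $\log_2(\xi_{i+1}-h_n)$. There are $O(\log^3a_j)$ groups below $\xi_j$. For a set $S$ of indices write $Q_S=\sum_{n\in S}Q_n$ and $N_S=\sum_{n\in S}M_n$. The \emph{weight} at step $j$ is the operator
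\[
T_j=a_j^\ve\sum_St_{jS}Q_S,\qquad t_{jS}=\sum_{n\in S}M_n^{1/2}(\xi_j-h_n)^{-s/2},
\]
where $S$ runs over the groups below $\xi_j$. For non-negative numbers $x=(x_n)_{h_n\le\xi_j}$ put $[x]=\sum_St_{jS}^{-1}\sum_{n\in S}x_n$. Then
\begin{equation}\label{bracket}
[x]\le a_j^\ve\quad\Longrightarrow\quad\sum_nx_n\|Q_nu\|\le\|T_ju\|\quad\text{for all }u .
\end{equation}

\begin{lem}\label{l:weight}
Let $u$ be a unit vector. Suppose that $\|Q_Su\|^2\le36\,a_i^\ve N_S\delta_i$ for every group $S\subset\Sh_i$ with $0\le i<j$. Then $\|T_ju\|^2\le a_j^{-\ve}\delta_j$.
\end{lem}

\begin{proof}
Consider a group $S\subset\Sh_i$, $-1\le i<j$. Let $L$ be the number of its levels, $M$ their smallest multiplicity, and $y$ their smallest distance to $\xi_j$. Then $t_{jS}^2\le2L^2My^{-s}$ and $N_S\le2LM$. We show that
\begin{equation}\label{term}
t_{jS}^2\|Q_Su\|^2\le Ca_j^{-4\ve}\delta_j .
\end{equation}

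Suppose first that $y\ge a_j/10$. In this case $L^2M\|Q_Su\|^2\le Cq_j$, for the following reasons.
\begin{itemize}
\item If $L=1$, then $M\le q_j$.
\item If $L\ge2$ and $i=-1$, then (G1) gives $L^2M\le Ca_0^\tau\le Cq_j$.
\item If $L\ge2$ and $i\ge0$, the hypothesis and (G1) bound the left side by $CL^3M^2a_i^\ve\delta_i\le Ca_i^{\tau+\ve-\tau'}q_i\le Cq_j$.
\end{itemize}
The left side of \eqref{term} is thus at most $Cq_ja_j^{-s}=Ca_j^{\tau'-s}\delta_j$, which suffices.

Suppose next that $y<a_j/10$. Then $i=j-1$ and $y\ge a_j^\gamma$, and the levels of $S$ lie in an interval of length $y$. We have $L^3M^2\le Cy^{\tau'}$, by (G1) if $L\ge2$ and by Lemma \ref{l:cut} if $L=1$. Moreover $\|Q_Su\|^2\le Ca_j^\ve N_S\delta_j$. For $j\ge1$ this follows from the hypothesis and \eqref{delta}, and for $j=0$ it is trivial. The left side of \eqref{term} is thus at most $Cy^{\tau'-s}a_j^\ve\delta_j$, which again suffices.

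Summing over the groups gives $\|T_ju\|^2\le Ca_j^{-2\ve}\delta_j\log^3a_j$. This proves the lemma when $a_0$ is large.
\end{proof}

\section{Sets of non-resonant pairs}\label{s:omega}

Fix a normalised eigenvector $e$ of $H$, and take $a_0$ so large that $P_0e=e$. Let $\nu_\lambda=\nu_{U_\lambda,e}$ be its spectral measure. On $I\times\Ci$ we use the measure $d\PP=d\lambda\,d\nu_\lambda(w)$.

The following objects belong to step $j$. We drop the index $j$ when no confusion is possible. Put
\begin{gather*}
B=P^\perp U_\lambda P^\perp,\qquad F=F_{B,\delta_j}(w),\\
\chi_n=\|F^{1/2}P^\perp U_\lambda Q_n\|+\|F^{1/2}P^\perp U_\lambda^*Q_n\|\qquad(h_n\le\xi_j),
\end{gather*}
where $B$ and $F$ act in $\Ran P^\perp$. Divide $I$ into equal intervals $\JJ$ of length between $1/(2\xi_j)$ and $1/\xi_j$. In each of them choose a point $\lambda_*$ at which $[\kappa(\lambda_*)]$ does not exceed the mean of $[\kappa]$ over $\JJ$. For $\lambda\in\JJ$ define $\tilde U_\lambda$ with this $\lambda_*$, and put
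\[
R=(1+T^2)^{-1/2}P,\qquad A=R\tilde U_\lambda R,\qquad\tilde\nu_{j,\lambda}=\nu_{A,Re}.
\]

Let $\Omega_{-1}=I\times\Ci$. For $j\ge0$, let $\Omega_j$ be the set of pairs $(\lambda,w)\in\Omega_{j-1}$ at which
\begin{gather}
[\chi]\le a_j^\ve,\qquad[\kappa(\lambda)]\le a_j^\ve,\qquad[\kappa(\lambda_*)]\le a_j^\ve,\label{c1}\\
\Tr(Q_SFQ_S)\le a_j^\ve N_S\quad\text{for every group }S\subset\Sh_j\text{ and for }S=\Sh_{j+1}.\label{c2}
\end{gather}
These are Borel sets, since $U_\lambda$ is strongly continuous in $\lambda$.

\begin{prop}\label{p:det}
Let $(\lambda,w)\in\Omega_j$.
\begin{itemize}
\item[(i)] For every $0\le\varrho<1$ and every set $S$ in \eqref{c2}, the vector $u=(1-\varrho\bar wU_\lambda)^{-1}e$ satisfies
\[
\|Q_Su\|^2\le36\,a_j^\ve N_S\delta_j\|u\|^2 .
\]
\item[(ii)] $\Pi_{\delta_j}\nu_\lambda(w)\le C\,\Pi_{\delta_j}\tilde\nu_{j,\lambda}(w)$.
\end{itemize}
\end{prop}

\begin{proof}
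We argue by induction on $j$, writing $U=U_\lambda$ and $z=\varrho\bar w$. Assertion (i) for the earlier steps and Lemma \ref{l:weight} give
\begin{equation}\label{Tu}
\|Tu\|^2\le a_j^{-\ve}\delta\|u\|^2 .
\end{equation}
By \eqref{c1} and \eqref{bracket},
\begin{equation}\label{FT}
\|F^{1/2}P^\perp U^{\pm1}v\|\le\|Tv\|\qquad(v\in\Ran P).
\end{equation}
Applying $P^\perp$ to $(1-zU)u=e$, we obtain $(1-zB)P^\perp u=zP^\perp UPu$.

(i) Put $z'=\min\{\varrho,1-\delta\}\bar w$, so that $|z-z'|\le\delta$. Then
\[
P^\perp u=(1-z'B)^{-1}f,\qquad f=zP^\perp UPu+(z-z')BP^\perp u .
\]
By \eqref{Tu}, \eqref{FT} and $F\le\delta^{-1}$, we have $\|F^{1/2}f\|\le2\delta^{1/2}\|u\|$. Now \eqref{form} gives $\|Q_Su\|\le3\|F^{1/2}Q_S\|\,\|F^{1/2}f\|$, and (i) follows from \eqref{c2}.

(ii) Take $\varrho=1-\delta$. Then $P^\perp u=z(1-zB)^{-1}P^\perp UPu$. By \eqref{form} and \eqref{FT},
\begin{equation}\label{out}
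\|P^\perp u\|\le3\delta^{-1/2}\|Tu\| .
\end{equation}
Substitute this expression for $P^\perp u$ in the equation for $Pu$. The result is $DPu=e+\mathcal EPu$, where the operators
\begin{align*}
D&=1+T^2-zP\tilde UP,\\
\mathcal E&=T^2+zP(U-\tilde U)P+z^2PUP^\perp(1-zB)^{-1}P^\perp UP
\end{align*}
act in $\Ran P$. We have $|\langle v,\mathcal Ev'\rangle|\le C\|Tv\|\|Tv'\|$. For the second term of $\mathcal E$ this follows from Lemma \ref{l:freeze}, \eqref{c1} and \eqref{bracket}. For the third it follows from \eqref{form} and \eqref{FT}.

On the other hand $\operatorname{Re}D\ge\delta+T^2$. Hence $v=D^{-1}\mathcal EPu$ satisfies
\[
\delta\|v\|^2+\|Tv\|^2\le C\|Tv\|\|Tu\|,
\]
and so $\|v\|\le C\delta^{-1/2}\|Tu\|$. Together with \eqref{out} and \eqref{Tu}, this yields
\[
\|u\|\le\|D^{-1}e\|+Ca_j^{-\ve/2}\|u\| .
\]
Since $D^{-1}e=R(1-zA)^{-1}Re$, we conclude that $\|u\|\le2\|(1-zA)^{-1}Re\|$ when $a_0$ is large. Assertion (ii) now follows from \eqref{poisson}.
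\end{proof}

\begin{prop}\label{p:meas}
$\PP(\Omega_{j-1}\setminus\Omega_j)\le Ca_j^{-\ve}\log^5a_j$ for all $j\ge0$.
\end{prop}

\begin{proof}
We first show that, for every interval $\JJ'\subset I$ and every fixed $f\in\Ran P_j^\perp$,
\begin{equation}\label{typ}
\int_{\Omega_{j-1}\cap(\JJ'\times\Ci)}\langle f,Ff\rangle\,d\PP\le C\big(|\JJ'|+\xi_j^{-1}\big)\|f\|^2\log a_j .
\end{equation}
For $j=0$ this is clear, because $F\le2$.

Let $j\ge1$ and fix $\lambda$. Divide $\Ci$ into arcs of length comparable to $\delta_{j-1}$. On each arc, both $\Phi(w)=\langle f,F(w)f\rangle$ and $\Pi_{\delta_{j-1}}\tilde\nu_{j-1,\lambda}(w)$ vary by at most a constant factor; for $\Phi$ we use \eqref{delta}. Suppose that an arc contains a point $w$ with $(\lambda,w)\in\Omega_{j-1}$. By Proposition \ref{p:det}(ii), its $\nu_\lambda$-measure is at most
\[
C\delta_{j-1}\Pi_{\delta_{j-1}}\nu_\lambda(w)\le C\delta_{j-1}\Pi_{\delta_{j-1}}\tilde\nu_{j-1,\lambda}(w).
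\]
Summing over these arcs, we get
\begin{align*}
\int_{\{w:(\lambda,w)\in\Omega_{j-1}\}}\Phi\,d\nu_\lambda&\le C\int\Phi\;\Pi_{\delta_{j-1}}\tilde\nu_{j-1,\lambda}\,dw\\
&=C\iint\varphi(\zeta\bar\zeta')\,d\nu_{B,f}(\zeta)\,d\tilde\nu_{j-1,\lambda}(\zeta') .
\end{align*}
Here $\varphi$ is the convolution of $(|1-\zeta|+\delta_j)^{-1}$ with a Poisson kernel, so $\|\varphi\|_{L^1}\le C\log a_j$. Divide $\JJ'$ into $O(1+\xi_j|\JJ'|)$ pieces of length at most $1/\xi_j$, each contained in one interval of the partition used at step $j-1$. Proposition \ref{p:av}, with $\xi=\xi_{j-1}$ and $\xi'=\xi_j$, applies to each piece. This proves \eqref{typ}.

Next we estimate $\chi_n$. By Lemma \ref{l:exp},
\[
\chi_n\le2\sum_{h_m>\xi_j}\ \sum_{\pi:n\to m}\langle k_\pi+\lambda\Delta_{mn}\rangle^{-1}\|F^{1/2}W_\pi\|_{\mathrm{HS}} .
\]
Fix $\pi$ and write $\Delta=\Delta_{mn}$. The interval $I$ splits into $O(\log(2+\Delta))$ intervals $\JJ'$ such that, on each of them, $\langle k_\pi+\lambda\Delta\rangle$ is comparable to a constant $x\ge1$ and $|\JJ'|\le Cx/\Delta$. We apply \eqref{typ} to the $M_n$ columns of $W_\pi$ and use the Cauchy--Schwarz inequality. The integral of the term $\pi$ over $\Omega_{j-1}\cap(\JJ'\times\Ci)$ is then at most
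\begin{multline*}
Cx^{-1}|\JJ'|^{1/2}\big(|\JJ'|+\xi_j^{-1}\big)^{1/2}M_n^{1/2}\|W_\pi\|\log a_j\\
\le C\big(\Delta^{-1}+(\xi_j\Delta)^{-1/2}\big)M_n^{1/2}\|W_\pi\|\log a_j .
\end{multline*}
Summing with the help of \eqref{row}, we obtain
\[
\int_{\Omega_{j-1}}\chi_n\,d\PP\le CM_n^{1/2}(\xi_j-h_n)^{-s/2}\log^2a_j .
\]
Hence $\int_{\Omega_{j-1}}[\chi]\,d\PP\le C\log^5a_j$. By \eqref{kappa} and the choice of $\lambda_*$, the same bound holds for $[\kappa(\lambda)]$ and $[\kappa(\lambda_*)]$.

Finally, \eqref{typ} gives $\int_{\Omega_{j-1}}\Tr(Q_SFQ_S)\,d\PP\le CN_S\log a_j$ for each of the $O(\log^2a_j)$ sets $S$ in \eqref{c2}. The proposition follows from Markov's inequality.
\end{proof}

\section{Proofs of Theorems \ref{t:gen} and \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Let $(\lambda,w)\in\Omega_\infty=\bigcap_j\Omega_j$, and put $u_\varrho=(1-\varrho\bar wU_\lambda)^{-1}e$. The levels of $\Sh_{j+1}$ lie above $2\xi_j$, so (G2) gives $q_jN_{\Sh_{j+1}}\le Ca_0^{\tau'}a_j^\tau$. By Proposition \ref{p:det}(i),
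\[
\|Q_{\Sh_{j+1}}u_\varrho\|^2\le Ca_0^{\tau'}a_j^{\tau+\ve-\tau'}\|u_\varrho\|^2\qquad(j\ge0,\ 0\le\varrho<1).
\]
The right side is summable in $j$. Hence there is an index $l$ such that $\|P_lu_\varrho\|\ge\frac12\|u_\varrho\|$ for all $\varrho$.

By the differentiation theorem for measures, for $\nu_\lambda$-almost every $w$ the small arcs centred at $w$ have measure bounded below by a positive multiple of their length. For such $w$ we have $\|u_\varrho\|\to\infty$ as $\varrho\to1$. Since $P_l$ has finite rank, $u_\varrho/\|u_\varrho\|$ has a non-zero weak limit point $\psi$. The equation $(1-\varrho\bar wU_\lambda)u_\varrho=e$ shows that $U_\lambda\psi=w\psi$.

Thus $\nu_\lambda$-almost every $w$ with $(\lambda,w)\in\Omega_\infty$ is an eigenvalue of $U_\lambda$. The eigenvalues form a countable set, so the continuous part $\nu_\lambda^{\mathrm c}$ of $\nu_\lambda$ gives no mass to the set of these $w$. By Proposition \ref{p:meas},
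\[
\int_I\nu_\lambda^{\mathrm c}(\Ci)\,d\lambda\le\PP(\Omega_{-1}\setminus\Omega_\infty)\le C\sum_{j\ge0}a_j^{-\ve}\log^5a_j .
\]
The left side does not depend on $a_0$, while the right side tends to zero as $a_0\to\infty$. So $\nu_\lambda$ is pure point for almost every $\lambda\in I$.

Now let $e$ run through an eigenbasis of $H$, and cover $(0,\infty)$ by countably many intervals $I$. We find that $U_\lambda$ has pure point spectrum for almost every $\lambda>0$. By Section \ref{s:nf}, the same is true of $\bK+\bV$ for almost every $\omega>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Join consecutive levels into one cluster whenever their distance is at most $J/2$. By \eqref{gap}, only finitely many pairs satisfy $J/2<\Delta_{mn}\le J$. The clusters therefore have bounded diameter, and since $\Delta_0>0$ they contain a bounded number of levels.

Replace $H$ on each cluster by the lowest level of the cluster, and add the bounded difference to $V$. The norm $\epsilon_V(r)$, computed with the new eigenspaces, is still finite. After adding a constant to $H$, we may thus assume that
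\[
h_1\ge1\qquad\text{and}\qquad\sum_{m>n}M_mM_n\Delta_{mn}^{-\sigma}<\infty .
\]
This implies (G2) for every $\tau\ge\sigma$.

Suppose that an interval of length $Y$ contains $L\ge2$ levels of multiplicity at least $M$. Keep in the last sum only the consecutive pairs among these levels. By convexity, their contribution is at least $M^2(L-1)\big(Y/(L-1)\big)^{-\sigma}$. Hence
\[
L^{1+\sigma}M^2\le CY^\sigma .
\]
This gives (G3) with $\beta=\sigma/(1+\sigma)$. If $\sigma\ge2$, it gives (G1) with $\tau=\sigma$, and $\tau<2r+2$ by hypothesis. If $\sigma<2$, we raise the inequality to the power $3/(1+\sigma)>1$ and obtain (G1) with $\tau=3\sigma/(1+\sigma)$. In that case $\sigma<\tau<2\le2r+2$. Theorem \ref{t:gen} applies in both cases.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:ex}

Here the levels are numbered from $0$. Put $h_0=0$, $h_j=2^{j!}$ for $j\ge1$, and
\[
M_0=M_1=1,\qquad M_j=\big\lceil h_j^\sigma h_{j-1}^{-2\sigma}\big\rceil=h_j^{\sigma-o(1)}\quad(j\ge2).
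\]
For $m\ge2$ and $n<m$ we have $M_n\le2h_{m-1}^\sigma$ and $\Delta_{mn}\ge h_m/2$. Hence $\mu_{mn}\Delta_{mn}^{-\sigma}\le Ch_{m-1}^{-\sigma/2}$, and $H$ has the required spectral properties.

Let $e_0$ be a unit vector in $\HH_0$. For $j\ge1$, let $e_{jl}$, $1\le l\le M_j$, be an orthonormal basis of $\HH_j$. Define
\[
v_j=M_j^{-1/2}\sum_le_{jl},\qquad De_0=0,\qquad De_{jl}=\frac l{M_j}\,e_{jl}.
\]
Let $(\theta_j)$ be a sequence in which every rational multiple of $2\pi$ in $[0,2\pi)$ occurs infinitely often. Put
\[
n_j=jh_j,\qquad p_j(\theta)=\frac1{n_j}\sum_{|k|\le n_j}e^{ik(\theta-\theta_j)} .
\]
The functions $p_j$ are real. Choose $r'$ with $r<r'<\frac\sigma2-1$. For $0<\eta<1$ let
\[
V(\theta)=\eta D+\eta\sum_{j\ge1}h_j^{-r'}p_j(\theta)\big(|v_j\rangle\langle e_0|+|e_0\rangle\langle v_j|\big).
\]
Then $\epsilon_V(r)\le\eta\big(1+3\sum_jh_j^{-r'}n_j^r\big)\le C\eta$, which is as small as we please.

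Almost every $\lambda>0$ has the following two properties.
\begin{itemize}
\item[(a)] For each rational multiple $\theta_*$ of $2\pi$ in $[0,2\pi)$, the sequence $(\lambda h_j)$, restricted to those $j$ for which $\theta_j=\theta_*$, is dense modulo $1$.
\item[(b)] The numbers $k+\lambda(h_j+\eta l/M_j)$, with $k\in\mathbb Z$, $j\ge1$ and $1\le l\le M_j$, are pairwise distinct.
\end{itemize}
Property (a) follows from Weyl's theorem \cite{Weyl}: for any sequence of distinct integers $m_j$, the sequence $(\lambda m_j)$ is equidistributed modulo $1$ for almost every $\lambda$. Property (b) fails only on a countable set.

Fix such a $\lambda$, and suppose that $(K^0+\lambda V)\psi=x\psi$. Let $\psi_0(\theta)$ and $\psi_{jl}(\theta)$ be the components of $\psi$. The function $\psi_0$ lies in the Sobolev space $H^1$ of the circle, so its Fourier series converges absolutely. The Fourier coefficients of the other components satisfy
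\begin{equation}\label{eig}
\big(k+\lambda h_j+\lambda\eta l/M_j-x\big)\widehat{\psi_{jl}}(k)=-\lambda\eta\,h_j^{-r'}M_j^{-1/2}\,\widehat{p_j\psi_0}(k).
\end{equation}

Assume that $\psi_0\ne0$, and choose a rational multiple $\theta_*$ of $2\pi$ with $\psi_0(\theta_*)\ne0$. By (a), there are infinitely many $j$ with $\theta_j=\theta_*$ for which some integer $k$ satisfies $0<x-k-\lambda h_j<\lambda\eta$. For these pairs $|k|=O(h_j)=o(n_j)$, and therefore
\[
n_j\big|\widehat{p_j\psi_0}(k)\big|=\Big|\sum_{|k'-k|\le n_j}\widehat{\psi_0}(k')e^{ik'\theta_*}\Big|\longrightarrow|\psi_0(\theta_*)|>0 .
\]
Moreover $l$ can be chosen so that the bracket in \eqref{eig} has modulus at most $\lambda\eta/M_j$. For large $j$ it follows that
\[
\|\psi\|\ge\big|\widehat{\psi_{jl}}(k)\big|\ge c\,M_j^{1/2}h_j^{-r'}n_j^{-1}=h_j^{\frac\sigma2-1-r'-o(1)} .
\]
The right side tends to infinity, which is absurd. So $\psi_0=0$.

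By \eqref{eig} and (b), $\psi$ is then a multiple of a single vector $e^{ik\theta}e_{jl}$. The $e_0$-component of the eigenvalue equation reduces to $p_j\psi_{jl}=0$, and this forces $\psi=0$. Hence $K^0+\lambda V$ has no eigenvalue, and neither has $\bK+\bV$ at $\omega=1/\lambda$. \qed

\section{Concluding remarks}\label{s:rem}

The value $\frac\sigma2-1$ has a simple interpretation. Take a low state and a level of multiplicity $M$ at distance $\Delta$ from it. The coupling between them is spread over about $\Delta$ Fourier modes, of which one is resonant. For a typical frequency that mode has size at most $\Delta^{-1-r}$. Shared among $M$ states, it gives matrix elements of size $M^{-1/2}\Delta^{-1-r}$, to be compared with a level spacing $M^{-1}$. The low state survives when $M\ll\Delta^{2+2r}$, and \eqref{gap} allows $M$ to be almost as large as $\Delta^\sigma$. This comparison concerns one state at a time. A KAM scheme has to keep all pairs of eigenvalues apart at once, which is a stronger requirement.

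That stronger requirement also yields more. The theorem of \cite{DLSV} comes with explicit constants and with regularity in time of the eigenprojections. Our argument gives neither.

Three questions are left open. First, we do not decide the endpoint $r=\frac\sigma2-1$ for $\sigma\ge2$. Second, Theorem \ref{t:sharp} proves optimality over the class of all $H$ that satisfy the gap condition, and not for each individual $H$. In particular, we do not claim that the exponents found in Section \ref{s:main} for the power laws and the spheres are the best possible. Third, the lower bound on $H$ is used in an essential way in Proposition \ref{p:av}, and we have not treated spectra that are unbounded in both directions.

\begin{thebibliography}{99}

\bibitem{Bam} D. Bambusi, \emph{Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, I}, arXiv:1606.04494.

\bibitem{BG} D. Bambusi, S. Graffi, \emph{Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM methods}, Commun. Math. Phys. \textbf{219} (2001), 465--480.

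\bibitem{Bel} J. Bellissard, \emph{Stability and instability in quantum mechanics}, in: Trends and Developments in the Eighties, World Scientific, Singapore, 1985.

\bibitem{Bou} J. Bourgain, \emph{Estimates on Green's functions, localization and the quantum kicked rotor model}, Ann. of Math. \textbf{156} (2002), 249--294.

\bibitem{Bourget} O. Bourget, \emph{Singular continuous Floquet operator for systems with increasing gaps}, J. Math. Anal. Appl. \textbf{276} (2002), 28--39.

\bibitem{CH} J.-M. Combes, P. D. Hislop, \emph{Localization for some continuous, random Hamiltonians in $d$-dimensions}, J. Funct. Anal. \textbf{124} (1994), 149--180.

\bibitem{Com87} M. Combescure, \emph{The quantum stability problem for time-periodic perturbations of the harmonic oscillator}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{47} (1987), 63--83.

\bibitem{Com90} M. Combescure, \emph{Spectral properties of a periodically kicked quantum Hamiltonian}, J. Stat. Phys. \textbf{59} (1990), 679--690.

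\bibitem{DLSV} P. Duclos, O. Lev, P. \v S\v tov\'\i\v cek, M. Vittot, \emph{Weakly regular Floquet Hamiltonians with pure point spectrum}, Rev. Math. Phys. \textbf{14} (2002); arXiv:math-ph/0103041.

\bibitem{DLSV2} P. Duclos, O. Lev, P. \v S\v tov\'\i\v cek, M. Vittot, \emph{Progressive diagonalization and applications}, arXiv:math-ph/0405014.

\bibitem{DS} P. Duclos, P. \v S\v tov\'\i\v cek, \emph{Floquet Hamiltonians with pure point spectrum}, Commun. Math. Phys. \textbf{177} (1996), 327--347.

\bibitem{EV} V. Enss, K. Veseli\'c, \emph{Bound states and propagating states for time-dependent Hamiltonians}, Ann. Inst. H. Poincar\'e Sect. A \textbf{39} (1983), 159--191.

\bibitem{FG} R. Feola, B. Gr\'ebert, \emph{Reducibility of Schr\"odinger equation on the sphere}, arXiv:1905.11964.

\bibitem{FMSS} J. Fr\"ohlich, F. Martinelli, E. Scoppola, T. Spencer, \emph{Constructive proof of localization in the Anderson tight binding model}, Commun. Math. Phys. \textbf{101} (1985), 21--46.

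\bibitem{How79} J. S. Howland, \emph{Scattering theory for Hamiltonians periodic in time}, Indiana Univ. Math. J. \textbf{28} (1979), 471--494.

\bibitem{How89} J. S. Howland, \emph{Floquet operators with singular spectrum, I and II}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{50} (1989), 309--323 and 325--334.

\bibitem{Joye} A. Joye, \emph{Absence of absolutely continuous spectrum of Floquet operators}, J. Stat. Phys. \textbf{75} (1994), 929--952.

\bibitem{Nen} G. Nenciu, \emph{Floquet operators without absolutely continuous spectrum}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{59} (1993), 91--97.

\bibitem{SW26} Y. Shi, L. Wen, \emph{All coupling Anderson localization in the quantum kicked rotor model}, arXiv:2611.18320.

\bibitem{SiWo} B. Simon, T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

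\bibitem{SzNF} B. Sz.-Nagy, C. Foia\c s, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\bibitem{Yaj} K. Yajima, \emph{Scattering theory for Schr\"odinger equations with potentials periodic in time}, J. Math. Soc. Japan \textbf{29} (1977), 729--743.

\end{thebibliography}

\end{document}
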